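# A short proof of global well-posedness for Kirchhoff systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuyama and Ruzhansky proved that strictly hyperbolic systems of Kirchhoff type have global solutions for small data in a class $\mathscr Y$ defined by oscillatory integrals. We give a short, self-contained proof of their theorem. The $\mathscr Y$ condition bounds the total variation of a correlation matrix of the data. When the coefficient of the system is frozen, the blocks of this matrix move by translation. A weighted total variation therefore decreases, and its decrease pays for updating the coefficient. Helly's theorem then gives the solution.

## 1. Introduction

Let $n,m\ge1$ and let $S$ be a Hermitian $m\times m$ matrix. For $U:\mathbb R\times\mathbb R^n\to\mathbb C^m$ consider

$$
\partial_tU=iA(s(t),D_x)U,\qquad s(t)=\langle SU(t),U(t)\rangle_{L^2},\qquad U(0)=U_0. \tag{1}
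$$

The symbol $A(s,\xi)$ is an $m\times m$ matrix with $A(s,\rho\omega)=\rho A(s,\omega)$ for $\rho>0$ and $\omega\in\Sigma:=\mathbb S^{n-1}$. A *solution* is a function in $C_tL^2\cap C^1_tH^{-1}$ satisfying (1). For $U_0=(f_1,\dots,f_m)^T\in L^2$ put

$$
|U_0|_{\mathscr Y}=\sum_{j,k}\int_{\mathbb R}\int_\Sigma\Big|\int_0^\infty e^{i\tau\rho}\,\hat f_j(\rho\omega)\overline{\hat f_k(\rho\omega)}\,\rho^n\,d\rho\Big|\,d\omega\,d\tau. \tag{2}
$$

If the inner integral is not absolutely convergent, it is read as a distributional Fourier transform. We normalise $f\mapsto\hat f$ to be unitary. We write $|\cdot|$ for the Euclidean norm of a vector and the Hilbert–Schmidt norm of a matrix.

### Known results

For the scalar Kirchhoff equation, global existence for small decaying data is due to Greenberg and Hu [5] and to D'Ancona and Spagnolo [3]. Yamazaki [11], Rzymowski [10] and Kajitani [6] treated classes defined by oscillatory integrals. Systems were studied by Callegari and Manfrin [2] and by Manfrin [7], under stronger assumptions on the data. The most general result we know for (1) is the following.

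**Theorem A** (Matsuyama–Ruzhansky [8, Theorem 2.1]). *Let $\delta>0$ and $I=[0,\delta]$. Suppose that the entries of $A$ belong to $\mathrm{Lip}(I;L^\infty(\Sigma))$, and that $A(s,\omega)$ has $m$ real eigenvalues that are uniformly separated on $I\times\Sigma$. If $\|U_0\|_{L^2}^2+|U_0|_{\mathscr Y}$ is small enough, then (1) has a solution $U\in C(\mathbb R;L^2)$. If also $U_0\in H^1$, there is exactly one solution in $C(\mathbb R;H^1)\cap C^1(\mathbb R;L^2)$.*

In [8] the symbol is defined for $s$ in a neighbourhood of $0$. If $S$ is not positive semidefinite, then $s(t)$ can be negative, and the hypotheses are to be read on $I=[-\delta,\delta]$.

The only proof of Theorem A that we know is the one in [8], which is outlined again in [9]. It constructs asymptotic integrations of the linear system with time-dependent coefficients. It inserts their Picard series into $s'(t)$ and estimates the resulting oscillatory integrals order by order. It then applies the Schauder–Tychonoff theorem in a space of symbols.

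### What is new

We replace this argument by one inequality for the *constant-coefficient* flow, Lemma 2(c) below, and a short induction. The proof needs no asymptotic integration, series expansion, fixed point argument or local existence theory for (1). It never differentiates $s(t)$ or the symbol.

It is convenient to have $A$ defined for all $s\in\mathbb R$. We assume the following for some $M,d>0$.

**(H)** $|S|\le M$, and $A$ is measurable in $\omega$. For all $s,s'\in\mathbb R$ and $\omega\in\Sigma$,
$$|A(s,\omega)|\le M,\qquad |A(s,\omega)-A(s',\omega)|\le M|s-s'|,$$
and $A(s,\omega)$ has real eigenvalues $\varphi_1<\dots<\varphi_m$ with $\varphi_{j+1}-\varphi_j\ge d$.

**Theorem 1.** *Assume (H). There is a constant $K=K(m,M,d)$ such that, if $U_0\in L^2$ and $|U_0|_{\mathscr Y}\le 1/(2MK^2)$, then (1) has a global solution $U$ with*
$$
|\hat U(t,\xi)|\le K|\hat U_0(\xi)|,\qquad \operatorname{Var}(s;\mathbb R)\le 4MK\,|U_0|_{\mathscr Y}.
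$$
*If $U_0\in H^\alpha$ with $\alpha\ge0$, then $U\in C(\mathbb R;H^\alpha)\cap C^1(\mathbb R;H^{\alpha-1})$. If $U_0\in H^{1/2}$, then $U$ is the only solution in $C(J;H^{1/2})$ on any interval $J\ni0$.*

Here $\operatorname{Var}(g;J)$ denotes the total variation of $g$ on $J$. Theorem A follows by extending $A$ (Section 4), with uniqueness in $H^{1/2}$ in place of $H^1$.

Three ideas are borrowed. Controlling $s$ through oscillatory integrals quadratic in the data is the theme of the works cited above. The functional $Q$ below is modelled on Glimm's functional for conservation laws [4], which is also used together with Helly's theorem. The uniqueness proof is the usual estimate of a difference in a weaker norm, at the regularity familiar from the scalar equation [1].

## 2. The key lemma

### Spectral projections

Write $A(s,\omega)=\sum_j\varphi_j(s,\omega)P_j(s,\omega)$, where the $P_j$ are the spectral projections. Then

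$$
\sum_jP_j=\mathrm{Id},\qquad P_j\,e^{ihA(s,\rho\omega)}=e^{ih\rho\varphi_j}P_j\quad(h\in\mathbb R). \tag{3}
$$

There is $L=L(m,M,d)\ge1$ such that

$$
|P_j(s,\omega)|\le L,\qquad |P_j(s,\omega)-P_j(s',\omega)|\le L|s-s'|. \tag{4}
$$

Indeed, the matrices $B$ with $|B|\le M$ and $m$ real eigenvalues at mutual distance at least $d$ form a compact set $\mathcal H$. Near each point of $\mathcal H$ the eigenvalues are smooth functions of $B$, by the implicit function theorem. So are the projections $\prod_{k\ne j}(B-\varphi_k)/(\varphi_j-\varphi_k)$. A locally Lipschitz function on a compact set is bounded and Lipschitz. This gives (4), and also measurability in $\omega$.

From now on, $K=4m^2L^2$.

### The correlation matrix

We work on the Fourier side. For $u\in L^2(\mathbb R^n;\mathbb C^m)$ define

$$
G_u(\omega,\tau)=\int_0^\infty e^{i\tau\rho}\,u(\rho\omega)u(\rho\omega)^*\rho^{n-1}\,d\rho,\qquad
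[u]=\int_\Sigma\operatorname{Var}\big(G_u(\omega,\cdot);\mathbb R\big)\,d\omega .
$$

For almost every $\omega$, the first integral converges absolutely and is continuous in $\tau$. Variations in $\tau$ can therefore be computed with rational partitions, so they are measurable in $\omega$.

The entries of $-i\partial_\tau G_{\hat U_0}$ are exactly the inner integrals in (2). Hence

$$
[\hat U_0]\le|U_0|_{\mathscr Y}. \tag{5}
$$

By Plancherel's theorem the nonlocal term is $s(t)=q(\hat U(t))$, where

$$
q(u)=\int_{\mathbb R^n}u^*Su\,d\xi=\int_\Sigma\operatorname{tr}\big(S\,G_u(\omega,0)\big)\,d\omega. \tag{6}
$$

### A weighted variation

Under the flow with frozen coefficient, the block $P_jG_uP_k^*$ will travel to the left if $j>k$ and to the right if $j<k$. By (6), only what crosses $\tau=0$ can change $q$. We therefore count twice the variation that has yet to cross.

Let $R_{jk}=[0,\infty)$ if $j\ge k$, and $R_{jk}=(-\infty,0]$ if $j<k$. For a matrix-valued function $g$ of bounded variation on $\mathbb R$, define the seminorm

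$$
N_{jk}(g)=\operatorname{Var}(g;\mathbb R)+\operatorname{Var}(g;R_{jk}).
$$

A point $a\in R_{jk}$ splits $R_{jk}$ into the half-line $a+R_{jk}$ and the segment between $0$ and $a$. Since variation is additive,

$$
N_{jk}\big(g(\cdot+a)\big)+|g(a)-g(0)|\le N_{jk}(g)\qquad(a\in R_{jk}). \tag{7}
$$

Our functional is

$$
Q(s,u)=\sum_{j,k=1}^m\int_\Sigma N_{jk}\big(P_j(s,\omega)\,G_u(\omega,\cdot)\,P_k(s,\omega)^*\big)\,d\omega .
$$

**Lemma 2.** *Let $u\in L^2$ with $[u]<\infty$, and let $s,s'\in\mathbb R$ and $h\ge0$. Put $v(\xi)=e^{ihA(s,\xi)}u(\xi)$. Then*

(a) $\ [u]\le Q(s,u)\le K[u]$;

(b) $\ Q(s',u)\le(1+K|s'-s|)\,Q(s,u)$;

(c) $\ Q(s,v)+M^{-1}|q(v)-q(u)|\le Q(s,u)$.

*In particular, $[v]<\infty$.*

*Proof.* Write $P_j=P_j(s,\omega)$ and $\tilde P_j=P_j(s',\omega)$. For matrices $X,Y$ independent of $\tau$,

$$
N_{jk}(XgY)\le2|X||Y|\operatorname{Var}(g;\mathbb R). \tag{8}
$$

(a) The lower bound holds for every $u\in L^2$, because $G_u=\sum_{j,k}P_jG_uP_k^*$. The upper bound follows from (4) and (8).

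(b) We have
$$
\tilde P_jG_u\tilde P_k^*=P_jG_uP_k^*+(\tilde P_j-P_j)G_u\tilde P_k^*+P_jG_u(\tilde P_k-P_k)^* .
$$
By (4) and (8), $Q(s',u)\le Q(s,u)+4m^2L^2|s'-s|\,[u]$. Now use (a).

(c) By (3) and (4), $v\in L^2$, and at $\xi=\rho\omega$ we have $P_jvv^*P_k^*=e^{ih\rho(\varphi_j-\varphi_k)}P_juu^*P_k^*$. Thus
$$
P_jG_v(\omega,\tau)P_k^*=P_jG_u(\omega,\tau+a)P_k^*,\qquad a=h(\varphi_j-\varphi_k)\in R_{jk}.
$$
Apply (7) to $g=P_jG_u(\omega,\cdot)P_k^*$, sum over $j,k$, and integrate over $\omega$:
$$
Q(s,v)+\int_\Sigma\sum_{j,k}\big|P_j\big(G_v(\omega,0)-G_u(\omega,0)\big)P_k^*\big|\,d\omega\le Q(s,u).
$$
The integrand is at least $|G_v(\omega,0)-G_u(\omega,0)|$. Since $|\operatorname{tr}(SX)|\le M|X|$, formula (6) shows that the integral is at least $M^{-1}|q(v)-q(u)|$. ∎

## 3. Proof of Theorem 1

Reversing time replaces $A$ by $-A$, which also satisfies (H). So it suffices to treat $t\ge0$.

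**Step 1. Freezing the coefficient.** Fix $h>0$. Starting from $u_0=\hat U_0$, define

$$
s_\ell=q(u_\ell),\qquad u_{\ell+1}(\xi)=e^{ihA(s_\ell,\xi)}u_\ell(\xi)\qquad(\ell=0,1,2,\dots).
$$

Put $Q_\ell=Q(s_\ell,u_\ell)$ and $\Delta_\ell=|s_{\ell+1}-s_\ell|$. By parts (b) and (c) of Lemma 2,

$$
Q_{\ell+1}\le(1+K\Delta_\ell)\Big(Q_\ell-\frac{\Delta_\ell}{M}\Big)\le Q_\ell-\Big(\frac1M-KQ_\ell\Big)\Delta_\ell .
$$

By part (a) and (5), $Q_0\le K|U_0|_{\mathscr Y}\le1/(2MK)$. By induction, $Q_\ell\le 1/(2MK)$ and $Q_{\ell+1}\le Q_\ell-\Delta_\ell/(2M)$ for every $\ell$. Summing gives the main estimate, uniformly in $h$:

$$
\sum_{\ell\ge0}\Delta_\ell\le2MK\,|U_0|_{\mathscr Y}\le\frac1K. \tag{9}
$$

**Step 2. The energy bound.** Let $\sigma_h(t)=s_\ell$ for $\ell h\le t<(\ell+1)h$. For fixed $\xi=\rho\omega$, let $E_h(t,r,\xi)$ be the propagator from time $r$ to time $t$ of the linear ODE $\dot z=iA(\sigma_h(t),\xi)z$ in $\mathbb C^m$. Thus $u_\ell=E_h(\ell h,0,\cdot)u_0$.

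By (3), $e^{itA(s,\xi)}$ preserves the norm $\|z\|_s=\sum_j|P_j(s,\omega)z|$. By (4),
$$
|z|\le\|z\|_s\le mL|z|,\qquad \|z\|_{s'}\le(1+mL|s'-s|)\,\|z\|_s .
$$
So $\|z(t)\|_{\sigma_h(t)}$ changes only at the jumps of $\sigma_h$, and (9) gives

$$
|E_h(t,r,\xi)z|\le mL\prod_\ell(1+mL\Delta_\ell)\,|z|\le mL\,e^{mL/K}|z|\le K|z|\qquad(0\le r\le t). \tag{10}
$$

**Step 3. The limit $h\to0$.** Helly's theorem states that a uniformly bounded sequence of real functions on an interval, with uniformly bounded variation, has a subsequence converging at every point. It applies to $\sigma_h$, by (9) and $\sigma_h(0)=q(u_0)$. So along some sequence $h\to0$ we have $\sigma_h(t)\to\sigma(t)$ for every $t\ge0$. The limit satisfies $\operatorname{Var}(\sigma;[0,\infty))\le2MK|U_0|_{\mathscr Y}$.

Let $E(t,r,\xi)$ be the propagator of $\dot z=iA(\sigma(t),\xi)z$, a linear ODE with bounded measurable coefficients. For fixed $\xi$, Duhamel's formula and (10) give
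$$
|E(t,r,\xi)-E_h(t,r,\xi)|\le KM|\xi|\int_r^t|\sigma(t')-\sigma_h(t')|\,|E(t',r,\xi)|\,dt' .
$$
The right side tends to $0$ uniformly on $0\le r\le t\le T$, for every $T$. Hence $E$ is measurable in $\xi$ and satisfies $|Ez|\le K|z|$. Define
$$
\hat U(t,\xi)=E(t,0,\xi)\hat U_0(\xi),\qquad\text{so that}\qquad|\hat U(t,\xi)|\le K|\hat U_0(\xi)| .
$$

Fix $t$ and take $\ell=\lfloor t/h\rfloor$. Then $u_\ell=E_h(\ell h,0,\cdot)u_0$ tends to $\hat U(t)$ pointwise and is dominated by $K|u_0|$. It therefore converges in $L^2$, and
$$
\sigma(t)=\lim q(u_\ell)=q(\hat U(t))=\langle SU(t),U(t)\rangle_{L^2}.
$$

Suppose that $U_0\in H^\alpha$ with $\alpha\ge0$; the case $\alpha=0$ always applies. Dominated convergence gives $U\in C([0,\infty);H^\alpha)$, so $\sigma$ is continuous. The integrated ODE reads
$$
U(t)=U_0+i\int_0^tA(\sigma(r),D_x)U(r)\,dr,
$$
and the integrand is continuous with values in $H^{\alpha-1}$. Thus $U\in C^1([0,\infty);H^{\alpha-1})$, and $U$ solves (1) with $s=\sigma$.

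**Step 4. Uniqueness.** Let $U_0\in H^{1/2}$, and let $V\in C([0,T];H^{1/2})$ be any solution of (1). Put $\tilde\sigma=\langle SV,V\rangle_{L^2}$ and $W=V-U$. Then $W(0)=0$ and
$$
\partial_t\hat W=iA(\sigma,\xi)\hat W+i\big(A(\tilde\sigma,\xi)-A(\sigma,\xi)\big)\hat V .
$$
On each ball $|\xi|\le R$ this is a linear ODE in $L^2$ with bounded generator, so Duhamel's formula applies. Using $|Ez|\le K|z|$ and letting $R\to\infty$, we obtain
$$
\|W(t)\|_{H^{-1/2}}\le KM\int_0^t|\tilde\sigma(r)-\sigma(r)|\,\|V(r)\|_{H^{1/2}}\,dr .
$$
Since $S$ is Hermitian,
$$
|\tilde\sigma-\sigma|=\big|\operatorname{Re}\langle SW,U+V\rangle_{L^2}\big|\le M\,\|W\|_{H^{-1/2}}\|U+V\|_{H^{1/2}} .
$$
The $H^{1/2}$ norms of $U$ and $V$ are bounded on $[0,T]$, so Gronwall's inequality gives $W=0$. ∎

## 4. Proof of Theorem A

The hypotheses give the conditions in (H), for suitable $M$ and $d$, for each pair $s,s'\in I$ and almost every $\omega$. Outside a single null set of $\omega$ they hold for all rational $s,s'\in I$. Take the representative of $A$ obtained from these values by continuity in $s$, and let it equal a fixed matrix of $\mathcal H$ on the null set. For $s\notin I$, replace $A(s,\cdot)$ by its value at the nearest endpoint of $I$. The resulting symbol satisfies (H).

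For small data, Theorem 1 gives a solution $U$ of the extended problem, with the required regularity and with
$$
|s(t)|\le MK^2\|U_0\|_{L^2}^2<\delta .
$$
Also $s(t)\ge0$ if $S$ is positive semidefinite. So $s(t)\in I$ for all $t$, and $U$ solves the original problem.

Now let $V\in C(\mathbb R;H^1)$ be another solution of the original problem. In either time direction, it solves the extended problem until $|\langle SV,V\rangle_{L^2}|$ first reaches $\delta$. Up to that time $V=U$, by Theorem 1. Hence the value $\delta$ is never reached, and $V=U$ on $\mathbb R$. ∎

**Remarks.**

1. The separation of the eigenvalues was used only to obtain (3) and (4). Theorem 1 therefore holds, with the same proof, if the eigenvalue condition in (H) is replaced by (3) and (4) for measurable real $\varphi_1\le\dots\le\varphi_m$ and measurable projections $P_j$ of any rank, zero included. This allows multiple characteristics.

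2. The restatement of Theorem A in the survey [9] also calls the $L^2$ solution unique. Theorem 2.1 of [8] does not assert this, and its uniqueness proof uses $H^1$ data. We make no uniqueness claim below $H^{1/2}$.
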